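\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathscr H}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\begin{document}

\title[Regularized traces]{Regularized traces of operators with discrete spectrum under non-self-adjoint and relatively bounded perturbations}
\author{Claude}
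\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Gelfand--Levitan--Dikii formula for the regularized trace is valid for a semibounded self-adjoint operator with discrete spectrum $\{\la_n\}$. It holds for all perturbations with singular values $O(b_j)$, self-adjoint or not, if and only if $\liminf(b_1^2+\dots+b_n^2)/\la_n=0$. No gaps in the spectrum are required. In particular, the formula is true for every Hilbert--Schmidt perturbation of every such operator. The proof rests on an integral estimate of the remainder, which also applies to relatively bounded perturbations. For formulae with any number of corrections, we describe all arrangements of brackets that serve simultaneously for all subordinate perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}
\label{In}

The subject of this paper is the range of validity of the regularized trace formula for abstract operators with discrete spectrum.

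We first recall its origin. If a matrix $K$ is added to a matrix $A$, the sum of the eigenvalues increases by the sum of the diagonal entries of $K$. I.M. Gelfand and B.M. Levitan \cite{GL} found a substitute for this fact for Sturm--Liouville operators, where both sums diverge. L.A. Dikii \cite{D} gave their identity a form that makes sense in any Hilbert space.

Let $A$ be a self-adjoint operator that is bounded from below and has compact resolvent. Let $\la_1\le\la_2\le\cdots$ be its eigenvalues and let $\{\f_j\}$ be a corresponding orthonormal basis of eigenvectors. Suppose that $\mu_1,\mu_2,\dots$ are the eigenvalues of $B=A+K$, arranged so that their real parts do not decrease. The {\it regularized trace formula} asserts that
\begin{equation}
\label{GLD}
\lim_{m\to\infty}\sum_{j=1}^{n_m}\big(\mu_j-\la_j-(K\f_j,\f_j)\big)=0
\end{equation}
for some integers $n_1<n_2<\cdots$, which we call {\it brackets}.

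Starting with the paper by Halberg and Kramer \cite{HK}, many authors have looked for the weakest conditions on $A$ that guarantee \eqref{GLD} for all $K$ in a given class. The history of this problem can be found in the survey \cite{SP2}. The following results are the closest to ours.

Sadovnichii, Konyagin and Podol'skii \cite{SKP} proved \eqref{GLD} for all bounded $K$ in the case when $A$ has trace class resolvent. Sadovnichii and Podol'skii \cite{SP1} considered {\it subordinate perturbations}, i.e., those for which $KA^{-\delta}$ is bounded. They obtained a formula with $l$ corrections of perturbation theory provided that
\begin{equation}
\label{SPcond}
\sum_n\la_n^{-\theta}<\infty,\qquad\theta=1-\delta-\delta/l>0.
\end{equation}
Formula \eqref{GLD} corresponds to $l=1$. These theorems allow non-self-adjoint $K$, but they depend on wide gaps in the spectrum of $A$, through which one can draw contours of integration. Murtazin and Fazullin \cite{MF} dispensed with gaps for {\it self-adjoint} $K$. They treated Hilbert--Schmidt perturbations of an arbitrary $A$, and also larger classes of perturbations under growth restrictions on the counting function $N$ of $A$. For bounded perturbations the restriction is $N(t)=o(t)$.

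All these conditions are sufficient ones. As far as we know, no necessary and sufficient condition on the spectrum of $A$ has been found, and without gaps the formula has not been established even for non-self-adjoint Hilbert--Schmidt perturbations.

We solve the problem for every class of bounded perturbations defined by the size of singular values. Let $b_1\ge b_2\ge\cdots\ge0$. {\it Formula \eqref{GLD} holds for all $K$ with $s_j(K)=O(b_j)$ if and only if}
\begin{equation}
\label{crit}
\liminf_{n\to\infty}\frac{b_1^2+\dots+b_n^2}{\la_n}=0.
\end{equation}
Thus it always holds for Hilbert--Schmidt perturbations. It holds for all $K$ in the Schatten--von Neumann class $\bS_p$, $2<p<\infty$, exactly when $\sum(\la_n/n)^{p/2}=\infty$, and for all bounded $K$ exactly when the sequence $\{\la_n/n\}$ is unbounded.

In \S\,\ref{Rel} we fix the terminology and show that a triangularizing system for $B$ consists of approximate eigenvectors of $A$. In \S\,\ref{Proj} we estimate differences of spectral projections on average. In the absence of gaps it is not clear that $B$ has as many eigenvalues as it should. This is settled with the help of a theorem of Rouch\'e type, which is proved in \S\,\ref{Rou}.

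In \S\,\ref{Main} we obtain the main inequality and deduce \eqref{GLD}. The perturbation there is only assumed to be relatively bounded. The necessity of \eqref{crit} is established in \S\,\ref{Nec}, where we also find the exact range of subordinate perturbations for spectra of power growth.

The brackets in these results depend on $K$, and in general they have to. In \S\,\ref{High} we characterize, for all $l$ and $\delta$, the brackets that serve for all subordinate perturbations at once. As a result, \eqref{SPcond} can be replaced for every $l$ by the condition $\liminf n\la_n^{-\theta}=0$.

\section{\bf Relatively bounded perturbations and their eigenvalues}
\label{Rel}

Throughout, $A$ acts on an infinite-dimensional complex Hilbert space $\h$. Adding a constant to $A$ does not affect \eqref{GLD}, and so we assume that $A\ge0$. We denote by $N(t)$ the number of $j$ with $\la_j\le t$, and by $P_n$ the orthogonal projection onto the span of $\f_1,\dots,\f_n$. For a projection $Q$ we write $Q^\perp=I-Q$.

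For a bounded operator $T$, the singular value $s_j(T)$, $j\ge1$, is the distance from $T$ to the operators of rank less than $j$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$. We use standard inequalities for singular values without comment, see \cite{GK}. In particular,
\begin{equation}
\label{rank}
\max\big\{\|TY\|_2^2,\|YT\|_2^2\big\}\le\|Y\|^2\sum_{j\le r}s_j^2(T)\quad\mbox{if}\quad\rank Y\le r.
\end{equation}

A linear operator $K$ on $\Dom A$ is {\it relatively bounded} if the operators
$$
C_t=K(A+tI)^{-1},\qquad t>0,
$$
are bounded. The norm $\|C_t\|$ does not increase with $t$. If it tends to $0$, we say that $K$ has {\it relative bound zero}.

\begin{lem}
\label{disc}
If $K$ has relative bound zero, then the operator $B=A+K$ with domain $\Dom A$ has compact resolvent. Each half-plane $\{\re z\le s\}$ contains finitely many eigenvalues of $B$.
\end{lem}

\Pf If $\re z\le|z|/2$ and $\la\ge0$, then $|\la-z|\ge(\la+|z|)/2$. Hence $\|K(A-zI)^{-1}\|\le2\|C_{|z|}\|<1$ for all such $z$ of large modulus. For these $z$ the operator $B-zI=\big(I+K(A-zI)^{-1}\big)(A-zI)$ has a compact inverse. $\bl$

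\medskip

We list the eigenvalues $\mu_j$ of $B$ with their algebraic multiplicities so that the numbers $x_j=\re\mu_j$ do not decrease. Ties are broken arbitrarily. A priori the list can be finite or empty. Put
$$
R_n=\sum_{j=1}^n\big(\mu_j-\la_j-(K\f_j,\f_j)\big),\qquad R_0=0.
$$

{\bf Definition.} We say that {\it the trace formula holds for} $K$ if $B$ has infinitely many eigenvalues and $\liminf_{n\to\infty}|R_n|=0$.

\medskip

Choose a triangularizing basis in each root subspace of $B$, order the vectors according to the list $\{\mu_j\}$ and orthogonalize. This gives an orthonormal system $\{e_j\}$ in $\Dom A$ such that $Be_j-\mu_je_j$ belongs to the span of $e_1,\dots,e_{j-1}$. Let $Q_r$ be the orthogonal projection onto the span of $e_1,\dots,e_r$. Then
\begin{equation}
\label{Rn}
R_n=\trace B(Q_n-P_n).
\end{equation}

For matrices, the following use of the triangular form goes back to Kahan \cite{Kah}.

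\begin{lem}
\label{Schur}
If $B$ has at least $r$ eigenvalues, then
$$
\sum_{j=1}^r\|Ae_j-x_je_j\|^2\le2\|KQ_r\|_2^2.
$$
\end{lem}

\Pf Since $Q_j^\perp Be_j=0$ and $(Be_j,e_j)=\mu_j$, we have
$$
Q_j^\perp Ae_j=-Q_j^\perp Ke_j\quad\mbox{and}\quad(Ae_j,e_j)-x_j=-\re(Ke_j,e_j).
$$
For $i<j$ the symmetry of $A$ gives $|(Ae_j,e_i)|=|(Ae_i,e_j)|=|(Ke_i,e_j)|$. Therefore the sum in question equals
$$
\sum_{j\le r}\Big(\|Q_j^\perp Ke_j\|^2+|\re(Ke_j,e_j)|^2\Big)+\sum_{i<j\le r}|(Ke_i,e_j)|^2.
$$
Each of the two sums is at most $\|KQ_r\|_2^2$. $\bl$

\section{\bf Differences of spectral projections}
\label{Proj}

The next lemma is a variant of the Birman--Solomyak estimate for double operator integrals on the Hilbert--Schmidt class \cite{BS}. It is close to the argument by which Koplienko \cite{Ko} obtained his integrable spectral shift function. We need to compare projections of equal rank, rather than projections corresponding to the same half-line.

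\begin{lem}
\label{doi}
Let $V$ be a self-adjoint Hilbert--Schmidt operator. Let $\{f_j\}$ be an orthonormal basis of eigenvectors of $A+V$ with eigenvalues $\nu_1\le\nu_2\le\cdots$, and let $F_n$ be the orthogonal projection onto the span of $f_1,\dots,f_n$. Put $D(s)=F_{N(s)}-P_{N(s)}$. Then

{\em(a)} $\displaystyle\int_0^\infty|\trace LD(s)|\,\rd s\le2\|V\|_2\|L\|_2$ for every $L\in\bS_2$;

{\em(b)} $\displaystyle\int_0^\infty|\trace AD(s)|\,\rd s\le2\|V\|_2^2$.
\end{lem}

\Pf Apply the Hoffman--Wielandt inequality \cite{HW} to the compressions of $A$ and $A+V$ to $\Range P_n$. The span of the $\f_k$ is a core for $A+V$, and so the $j$th eigenvalue of the second compression tends to $\nu_j$ as $n\to\infty$. Hence $\sum_j(\nu_j-\la_j)^2\le\|V\|_2^2$. Moreover, $(\nu_j-\la_k)(\f_k,f_j)=(V\f_k,f_j)$. By the triangle inequality,
\begin{equation}
\label{hw}
\Big(\sum_{j,k}(\la_j-\la_k)^2|(\f_k,f_j)|^2\Big)^{1/2}\le2\|V\|_2.
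\end{equation}
Let $\chi_s$ be the characteristic function of $(-\infty,s]$. Then
$$
\trace LD(s)=\sum_{j,k}\big(\chi_s(\la_j)-\chi_s(\la_k)\big)(\f_k,f_j)(Lf_j,\f_k).
$$
Since $\int|\chi_s(\la_j)-\chi_s(\la_k)|\,\rd s=|\la_j-\la_k|$, statement (a) follows from \eqref{hw} and the Cauchy--Schwarz inequality.

By Ky Fan's minimum principle for sums of eigenvalues, $\trace AD(s)\ge0$ and $\trace(A+V)D(s)\le0$. Thus $0\le\trace AD(s)\le-\trace VD(s)$, and (b) follows from (a) with $L=V$. $\bl$

\section{\bf A theorem of Rouch\'e type}
\label{Rou}

The constant in the following theorem depends neither on the size of the matrices nor on the distances between the eigenvalues. The proof follows a scheme that is traditional in the theory of non-self-adjoint operators, cf.\ \cite{GK}: Carleman's inequality is combined with a lower bound for a determinant and with the maximum principle.

\begin{thm}
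\label{rouche}
There is an absolute constant $\eta\in(0,1/8]$ with the following property. Let $H$ be a Hermitian matrix with nontrivial kernel. Let $F$ be a matrix function analytic in the unit disc and such that $\|F(z)\|_2\le\eta$ there. Then the matrix $M(z)=H-zI+F(z)$ is singular at some point of the disc.
\end{thm}

\Pf Suppose that $\eta\le1/8$ and that $M(z)$ is invertible throughout the disc. For nonreal $z=x+\ri y$ put
$$
Y(z)=F(z)(H-zI)^{-1},\qquad u(z)=\log|\det(I+Y(z))|-\re\trace Y(z).
$$
Then $M(z)=(I+Y(z))(H-zI)$ and $\|Y(z)\|_2\le1/(8|y|)$. The function $u$ is harmonic in both open half-discs.

Apply the inequality $\log s\le(s^2-1)/2$ to all singular values of $I+Y$, and then to all of them but the smallest one. We obtain Carleman's estimates
\begin{equation}
\label{carl}
u\le\tfrac12\|Y\|_2^2,\qquad u+\log\|(I+Y)^{-1}\|\le\tfrac12+\tfrac12\|Y\|_2^2.
\end{equation}
If $|y|=1/4$, the eigenvalues $w_j$ of $Y$ satisfy $\sum|w_j|^2\le\|Y\|_2^2\le1/4$. Hence at such points
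$$
u=\sum_j\big(\log|1+w_j|-\re w_j\big)\ge-\sum_j|w_j|^2\ge-1/4.
$$

Fix $x$ and $y$ with $|x|\le1/4$ and $0<y\le1/4$. Consider the disc with centre $x+\ri/4$ and radius $1/4-y/2$. By \eqref{carl}, the harmonic function $y^{-2}-u$ is positive in it. Its value at the centre is at most $2y^{-2}$. Harnack's inequality gives $-u(x+\ri y)\le2y^{-3}$. The lower half-disc is treated in the same way. By the second estimate in \eqref{carl},
\begin{equation}
\label{grow}
\log\|M(x+\ri y)^{-1}\|\le3|y|^{-3},\qquad|x|\le1/4,\quad0<|y|\le1/4.
\end{equation}

Let $\Omega$ be the rhombus defined by the two inequalities $|\arg(1/4\pm z)|<\pi/9$. On $\Omega$ we have $\re(1/4\pm z)^{-3}\ge\frac12|1/4\pm z|^{-3}$. At each point of $\partial\Omega$ we have $|y|=|1/4\pm z|\sin(\pi/9)$ for one of the signs. Put $a=6/\sin^3(\pi/9)$. The function
$$
M(z)^{-1}\exp\big(-a(1/4+z)^{-3}-a(1/4-z)^{-3}\big)
$$
is analytic in $\Omega$ and extends continuously to its closure. By \eqref{grow}, its norm on $\partial\Omega$ is at most $1$. Consequently, $\|M(0)^{-1}\|\le e^{128a}$. On the other hand, $\|M(0)v\|\le\eta$ for a unit vector $v$ in the kernel of $H$. This is impossible if $\eta<e^{-128a}$. $\bl$

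\section{\bf The main inequality and the trace formula}
\label{Main}

For a relatively bounded $K$ and $t>0$ we put
$$
\e(t)=\Big(\sum_{j=1}^{N(t)+1}s_j^2\big(K(A+tI)^{-1}\big)\Big)^{1/2}.
$$

\begin{thm}
\label{main}
There is an absolute constant $\e_0>0$ with the following property. Suppose that $K$ has relative bound zero and that $\e(t)\le\e_0$ for some $t>0$. Then $B$ has at least $N(t/8)$ eigenvalues and
\begin{equation}
\label{ineq}
\int_0^{t/8}|R_{N(s)}|\,\rd s\le75\,t^2\e^2(t).
\end{equation}
\end{thm}

\Pf We take $\e_0=\eta/32$, where $\eta$ is the constant in Theorem \ref{rouche}. In particular, $\e_0\le1/256$. Dividing $A$ and $K$ by $t$, we may assume that $t=1$. Put $C=K(A+I)^{-1}$, $\e=\e(1)$ and $n_0=N(1)$. Let $m$ be the number of eigenvalues of $B$ in the half-plane $\{\re z\le1/2\}$.

\medskip

{\it Step 1: the first $m$ eigenvalues.} If $\re z\le-1$, then $\|K(A-zI)^{-1}\|\le\|C\|<1$. Hence $-1<x_j\le1/2$ for $j\le m$. Let $r=\min\{m,n_0+1\}$. By \eqref{rank} and Lemma \ref{Schur},
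$$
\|KQ_r\|_2\le\e\|(A+I)Q_r\|\le\e\big(3/2+\sqrt2\,\|KQ_r\|_2\big).
$$
Thus $\|KQ_r\|_2\le2\e$, and Lemma \ref{Schur} yields
$$
\sum_{j\le r}\sum_k(\la_k-x_j)^2|(e_j,\f_k)|^2\le9\e^2.
$$
Here $\la_k-x_j>1/2$ whenever $k>n_0$. It follows that
$$
r=\sum_{j\le r}\sum_k|(e_j,\f_k)|^2\le n_0+36\e^2<n_0+1,
$$
and so $r=m$. Put
$$
Q=Q_m,\qquad X=\sum_{j\le m}x_j(\cdot,e_j)e_j,\qquad G=Q^\perp AQ=-Q^\perp KQ.
$$
We have shown that
\begin{equation}
\label{step1}
\|KQ\|_2\le2\e,\qquad\|G\|_2\le2\e,\qquad\|AQ-X\|_2\le3\e.
\end{equation}

\medskip

{\it Step 2: no eigenvalue is lost.} The self-adjoint operator $A-G-G^*$ commutes with $Q$. Let $H$ be its part in $\h'=\Range Q^\perp$. Then
\begin{equation}
\label{AH}
Av=Hv+G^*v,\qquad v\in\Dom H=\h'\cap\Dom A.
\end{equation}
Being a compression of $A$, the operator $H$ is nonnegative and has at most $n_0$ eigenvalues in $[0,1]$. Its resolvent is compact. We claim that
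\begin{equation}
\label{H14}
\mbox{all eigenvalues of $H$ are greater than $1/4$.}
\end{equation}

Let $K'$ be the restriction of $Q^\perp K$ to $\Dom H$. The operator $H+K'$ has no eigenvalues in $\{\re z\le1/2\}$. Indeed, a corresponding eigenvector and $\Range Q$ would span an invariant subspace of $B$ of dimension $m+1$, on which all eigenvalues of $B$ lie in this half-plane. This contradicts the definition of $m$.

By \eqref{AH}, $K'(H+I)^{-1}=Q^\perp C\big(I+G^*(H+I)^{-1}\big)$, and therefore
\begin{equation}
\label{K'}
s_j\big(K'(H+I)^{-1}\big)\le2s_j(C),\qquad j\ge1.
\end{equation}
Let $E$ be the spectral projection of $H$ for $[0,1]$. The function $S(z)=(H-zI)^{-1}E^\perp$ is analytic for $|z|<1/2$, and $\|(H+I)S(z)\|\le4$ there. By \eqref{K'}, $\|K'S(z)\|\le8\e\le1/2$. Put
$$
F(z)=\big(I+K'S(z)\big)^{-1}K'E.
$$
Since $\rank E\le n_0$ and $\|(H+I)E\|\le2$, inequalities \eqref{rank} and \eqref{K'} give $\|F(z)\|_2\le8\e$. On $\Dom H$ we have
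\begin{equation}
\label{fact}
H+K'-zI=\big(I+K'S(z)\big)\big(H-zI+F(z)\big).
\end{equation}

Assume now that $H$ has an eigenvalue $h\le1/4$. Apply Theorem \ref{rouche} on the space $\Range E$ to the matrix $4(H-hI)$ and the function $\z\mapsto4EF(h+\z/4)$. We find a point $z$ with $|z-h|<1/4$ and a nonzero vector $u\in\Range E$ such that $(H-zI)u+EF(z)u=0$. As $F(z)=F(z)E$, the nonzero vector $u-S(z)F(z)u$ is annihilated by $H-zI+F(z)$. By \eqref{fact}, $z$ is an eigenvalue of $H+K'$, although $\re z<1/2$. This proves \eqref{H14}.

\medskip

{\it Step 3: comparison with a self-adjoint operator.} By \eqref{AH}, the self-adjoint operator $X+HQ^\perp$ equals $A+V$, where $V=X-AQ-G^*$. By \eqref{step1}, $\|V\|_2\le5\e$.

Put $n_1=N(1/8)$. The lowest $n_1$ eigenvalues of $A+V$ do not exceed $1/8+5\e<1/4$. In view of \eqref{H14}, we conclude that $m\ge n_1$ and that these eigenvalues are $x_1,\dots,x_{n_1}$. Hence in Lemma \ref{doi} we can take $f_j=e_j$ for $j\le n_1$. Let $0\le s\le1/8$ and $n=N(s)$. Then $D(s)=Q_n-P_n$, and \eqref{Rn} becomes
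\begin{equation}
\label{three}
R_n=\trace AD(s)+\trace KQD(s)-\trace KQ^\perp P_n.
\end{equation}
By Lemma \ref{doi} and \eqref{step1}, the integrals of the moduli of the first two terms are at most $50\e^2$ and $20\e^2$.

To estimate the third term, apply $Q^\perp$ to the equality $A\f_k=\la_k\f_k$. This gives $(H-\la_kI)Q^\perp\f_k=-G\f_k$. For $k\le n_1$ we deduce from \eqref{H14} that $\|(H+I)Q^\perp\f_k\|\le10\|G\f_k\|$. Together with \eqref{step1} and \eqref{AH}, this implies that $\|(A+I)Q^\perp P_n\|_2\le40\e$. Hence, by \eqref{rank},
$$
|\trace KQ^\perp P_n|\le\|P_nC\|_2\,\|(A+I)Q^\perp P_n\|_2\le40\e^2.
$$
Thus the third term in \eqref{three} contributes at most $5\e^2$ to the integral over $[0,1/8]$. $\bl$

\begin{thm}
\label{suff}
Let $K$ be a relatively bounded perturbation of $A$ such that
$$
\liminf_{t\to\infty}\,t\e^2(t)=0.
$$
Then the trace formula holds for $K$. The brackets can be chosen so that they do not separate equal eigenvalues of $A$.
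\end{thm}

\Pf Since $\|C_t\|\le\e(t)$, the relative bound of $K$ is zero. Choose $t_m\to\infty$ with $t_m\e^2(t_m)\to0$. By Theorem \ref{main}, $B$ has infinitely many eigenvalues. Moreover, for large $m$ there is a point $s_m\in[t_m/16,t_m/8]$ such that $|R_{N(s_m)}|\le1200\,t_m\e^2(t_m)$. $\bl$

\begin{cor}
\label{sub}
Let $K=T(A+I)^\delta$, where $T$ is bounded. The trace formula holds for $K$ in each of the following cases:

{\em(a)} $0\le\delta<1/2$ and $\displaystyle\liminf_{n\to\infty}\la_n^{2\delta-1}\sum_{j\le n}s_j^2(T)=0$;

{\em(b)} $\delta=1/2$ and $T\in\bS_2$.
\end{cor}

\Pf (a) For $t\ge1$ we have $s_j(C_t)\le t^{\delta-1}s_j(T)$. For large $n$ take $t=\la_n/2$ and note that $N(t)+1\le n$.

(b) By dominated convergence,
$$
t\e^2(t)\le t\|C_t\|_2^2=\sum_k\frac{t(\la_k+1)}{(\la_k+t)^2}\|T\f_k\|^2\to0\quad\mbox{as}\quad t\to\infty.\quad\bl
$$

\medskip

{\bf Example.} Let $A=-\rd^2/\rd x^2+q$ on $L^2(\R)$, where $q\ge0$ is locally integrable and tends to $\infty$ at infinity, no matter how slowly. Let $K$ be multiplication by a complex function $v\in L^2(\R)$. The kernel of $(A+tI)^{-1}$ is dominated by the free kernel $e^{-\sqrt t|x-y|}/(2\sqrt t)$. Hence $t\e^2(t)\le\|v\|_{L^2}^2/(4\sqrt t)$, and the trace formula holds.

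\section{\bf The necessity of the conditions}
\label{Nec}

Our counterexamples are direct sums of $2\times2$ matrices.

\begin{lem}
\label{pairs}
Let $\{p_i,q_i\}$, $p_i<q_i$, be disjoint pairs of indices and let $\beta_i>0$. Define $K$ by $K\f_{p_i}=\beta_i\f_{q_i}$, $K\f_{q_i}=\beta_i\f_{p_i}$, and $K\f_j=0$ for all other $j$. If $K$ has relative bound zero, then
$$
R_n\le-\sum_{i:\,p_i\le n<q_i}\frac{\beta_i^2}{\la_{q_i}+\beta_i}.
$$
\end{lem}

\Pf The eigenvalues of $B$ are real and $(K\f_j,\f_j)=0$. On the span of $\f_{p_i}$ and $\f_{q_i}$ the operator $B$ has eigenvalues $\la_{p_i}-y_i$ and $\la_{q_i}+y_i$, where $y_i>0$ and $y_i(y_i+\la_{q_i}-\la_{p_i})=\beta_i^2$. Thus $y_i\le\beta_i$, and so $y_i\ge\beta_i^2/(\la_{q_i}+\beta_i)$.

Select both eigenvalues if $q_i\le n$ and the lower one if $p_i\le n<q_i$. Select also $\la_j$ for each unpaired $j\le n$. The sum of these $n$ eigenvalues is at least $\mu_1+\dots+\mu_n$, which is the assertion. $\bl$

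\begin{thm}
\label{ideal}
Let $b_1\ge b_2\ge\cdots\ge0$. The following are equivalent:

{\em(a)} the trace formula holds for every bounded $K$ with $s_j(K)=O(b_j)$;

{\em(b)} the trace formula holds for every self-adjoint $K$ with $s_j(K)\le b_j$, $j\ge1$;

{\em(c)} $\displaystyle\liminf_{n\to\infty}\,(b_1^2+\dots+b_n^2)/\la_n=0$.
\end{thm}

\Pf The implication (c)$\Rightarrow$(a) follows from Corollary \ref{sub} with $\delta=0$, and (a)$\Rightarrow$(b) is obvious.

Suppose that (c) fails. Then $\sum b_j^2=\infty$, and so all the $b_j$ are positive. Put $\beta_i=b_{2i}$ and $\tau_i=\beta_1^2+\dots+\beta_i^2$. Since $b_1^2+\dots+b_{2i}^2\le b_1^2+2\tau_i$, there is a number $M$ such that
$$
\la_{2i}+b_1\le M\tau_i,\qquad i\ge1.
$$
Let $k(i)$ be the least $k$ with $\tau_k\ge2\tau_i$. Then $k(i)>i$ and $\tau_{k(i)}<2\tau_i+\beta_{i+1}^2$. Hence $\tau_{k(i)}<3\tau_i$ and $k(i+1)>k(i)$.

Consider the operator $K$ of Lemma \ref{pairs} with $p_i=2i-1$ and $q_i=2k(i)$. Its singular values are $\beta_1,\beta_1,\beta_2,\beta_2,\dots$, and so $s_j(K)\le b_j$. Let $n\ge2$ and let $r$ be the integer part of $n/2$. If $i\le r$ and $\tau_i>\tau_r/2$, then $p_i\le n<q_i$ and $\la_{q_i}+\beta_i\le3M\tau_r$. The sum of $\beta_i^2$ over these $i$ is at least $\tau_r/2$. Consequently, $R_n\le-1/(6M)$ for all $n\ge2$, and (b) fails. $\bl$

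\begin{cor}
\label{classes}
The trace formula holds for all $K\in\bS_2$. Moreover, it holds

{\em(a)} for all $K\in\bS_p$, $2<p<\infty$, if and only if $\sum_n(\la_n/n)^{p/2}=\infty$;

{\em(b)} for all compact $K$ if and only if $\limsup\la_n/n>0$;

{\em(c)} for all bounded $K$ if and only if $\limsup\la_n/n=\infty$.
\end{cor}

\Pf The first assertion and (c) are special cases of Theorem \ref{ideal}.

If the formula fails for a bounded $K$, then $\la_n/n=O\big(n^{-1}\sum_{j\le n}s_j^2(K)\big)$. For compact $K$ this gives $\la_n/n\to0$. For $K\in\bS_p$ it gives $\{\la_n/n\}\in\ell^{p/2}$, by Hardy's inequality.

Conversely, suppose that $\la_n/n\to0$ and put $b_n^2=\sup_{k\ge n}\la_k/k$. Then $b_n\to0$ and $b_1^2+\dots+b_n^2\ge\la_n$, so the formula fails for some $K$ with $s_j(K)\le b_j$. Since $\la_k/k\le2\la_j/j$ for $k\le j\le2k$, we have
$$
b_n^p\le2^{1+p/2}\sum_{j\ge n}j^{-1}(\la_j/j)^{p/2}.
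$$
Thus $\{b_n\}\in\ell^p$ if $\{\la_n/n\}\in\ell^{p/2}$. $\bl$

\medskip

For unbounded perturbations we prove the sharpness of Corollary \ref{sub} only in the case of power growth.

\begin{thm}
\label{power}
Suppose that $\la_n\asymp n^\alpha$ as $n\to\infty$, where $\alpha>0$. Let $0\le\delta<1/2$. The trace formula holds for $K=T(A+I)^\delta$

{\em(a)} with every $T\in\bS_p$, $2<p<\infty$, if and only if $\alpha(1-2\delta)\ge1-2/p$;

{\em(b)} with every bounded $T$ if and only if $\alpha(1-2\delta)>1$.
\end{thm}

\Pf Sufficiency follows from Corollary \ref{sub}, because $\sum_{j\le n}s_j^2(T)$ is $o(n^{1-2/p})$ in case (a) and $O(n)$ in case (b).

If the condition fails, the number $\gamma=\frac12\big(1-\alpha(1-2\delta)\big)$ is greater than $1/p$ in case (a) and is nonnegative in case (b). In Lemma \ref{pairs} take $p_i=2i-1$, $q_i=4i$ and $\beta_i=i^{\alpha\delta-\gamma}$. Then $s_j(T)=O(j^{-\gamma})$. Each $i$ with $n/4<i\le n/2$ contributes to the sum in the lemma a term of order $n^{2\alpha\delta-2\gamma-\alpha}=n^{-1}$. Hence $\limsup R_n<0$. $\bl$

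\section{\bf Prescribed brackets and higher corrections}
\label{High}

In this section it is convenient to assume that $A\ge I$. We fix $\delta\in[0,1)$ and an integer $l\ge1$, and we consider perturbations $K=TA^\delta$ with bounded $T$.

If $\la_n<\la_{n+1}$, the sum $S_n(\z)$ of the first $n$ eigenvalues of $A+\z K$ is analytic near $\z=0$, see \cite[Ch. VII]{Kat}. Its Taylor coefficients $c_r(n)$, $r\ge1$, are the {\it corrections of perturbation theory}. Put
$$
R_n^{(l)}=\sum_{j\le n}(\mu_j-\la_j)-\sum_{r=1}^lc_r(n),\qquad
\Lambda_n=\sum_{i=0}^{n-1}\frac{\la_{n-i}^{\delta}\,\la_{n+1+i}^{l\delta}}{(\la_{n+1+i}-\la_{n-i})^l}.
$$
Since $c_1(n)=\sum_{j\le n}(K\f_j,\f_j)$, we have $R_n^{(1)}=R_n$.

\begin{thm}
\label{fixed}
Let $n_1<n_2<\cdots$ and $\la_{n_m}<\la_{n_m+1}$ for all $m$. The following are equivalent:

{\em(a)} for every bounded $T$, the operator $A+TA^\delta$ has infinitely many eigenvalues and $R^{(l)}_{n_m}\to0$;

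{\em(b)} $\Lambda_{n_m}\to0$.
\end{thm}

We begin with some notation and a lemma. Fix $n$ with $\la_n<\la_{n+1}$. For $0\le i<n$ put
$$
u_i=\la_{n-i},\qquad v_i=\la_{n+1+i},\qquad\rho_i=\frac{v_i^\delta}{v_i-u_i},
$$
so that $\Lambda_n=\sum u_i^\delta\rho_i^l$. Let $A_1$ and $A_2$ be the parts of $A$ in $\h_1=\Range P_n$ and $\h_2=\Range P_n^\perp$. For an operator $Y:\h_1\to\h_2$ put
$$
\Gamma Y=\sum_{k\ge0}A_2^{\delta-1-k}YA_1^k.
$$
Then $\|\Gamma Y\|\le\rho_0\|Y\|$, and $Z=\Gamma Y$ satisfies
\begin{equation}
\label{syl}
A_2^{1-\delta}Z-A_2^{-\delta}ZA_1=Y.
\end{equation}
For $1\le q\le n$ we write $\|Y\|_{p,q}$ for the $\ell^p$ norm of $(s_1(Y),\dots,s_q(Y))$. These norms obey H\"older's inequality. Put $\varrho_q=\big(\sum_{i<q}\rho_i^l\big)^{1/l}$.

\begin{lem}
\label{gam}
If $0\le k<l$, then $\|\Gamma Y\|_{l/(k+1),q}\le3l\varrho_q\|Y\|_{l/k,q}$.
\end{lem}

\Pf Let $0\le i<n$ and $Z_{(i)}=P_{n+i}^\perp(\Gamma Y)P_{n-i}$. The series for $\Gamma Y$ shows that $\|Z_{(i)}\|_{1,i+1}\le\rho_i\|Y\|_{1,i+1}$. Since $\rank(\Gamma Y-Z_{(i)})\le2i$, we get
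$$
s_{3i+1}(\Gamma Y)\le s_{i+1}(Z_{(i)})\le\frac{\rho_i}{i+1}\sum_{j\le i+1}s_j(Y).
$$
Now apply H\"older's inequality and Hardy's inequality in $\ell^{l/k}$, in which the constant is at most $l$. $\bl$

\medskip

{\bf Proof of Theorem \ref{fixed}.} (b)$\Rightarrow$(a). As $\rho_0^l\le\Lambda_n$, it is enough to show that
\begin{equation}
\label{RL}
|R_n^{(l)}|\le c\Lambda_n\quad\mbox{whenever}\quad\rho_0\|T\|\le1/100.
\end{equation}
Here and below $c$ denotes constants that depend only on $l$ and $\|T\|$.

Let $|\z|\le2$ and $x=(u_0+v_0)/2$. On the line $\{\re z=x\}$ we have $\|A^\delta(A-zI)^{-1}\|\le2\rho_0$, and this norm tends to $0$ as $z\to\infty$ to the left of the line. By the continuity of Riesz projections in $\z$, the operator $A+\z K$ has exactly $n$ eigenvalues in $\{\re z\le x\}$.

We find the corresponding invariant subspace, as is customary, from a Riccati equation. Let $T_{ij}:\h_j\to\h_i$ be the blocks of $T$. Put $\widetilde Z=A_2^{-\delta}ZA_1^\delta$ and note that $s_j(\widetilde Z)\le s_j(Z)$. Consider the equation
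\begin{equation}
\label{ric}
Z=\z\,\Gamma\big(-T_{21}+L(Z)+J(Z,Z)\big),
\end{equation}
where $L(Z)=\widetilde ZT_{11}-T_{22}Z$ and $J(Z,Z')=\widetilde ZT_{12}Z'$. The right-hand side is a strict contraction of the ball $\{\|Z\|\le1\}$. Hence \eqref{ric} has a solution $Z=\sum_{r\ge1}\z^rZ_r$ in this ball, analytic for $|\z|<2$. It follows from \eqref{syl} and \eqref{ric} that for $f\in\h_1$,
$$
(A+\z K)(f+\widetilde Zf)=Wf+\widetilde ZWf,\quad\mbox{where}\quad W=A_1+\z(T_{11}+T_{12}Z)A_1^\delta.
$$
Since $\|W-A_1\|\le4\|T\|\rho_0(v_0-u_0)<x-u_0$, the eigenvalues of $W$ lie in $\{\re z<x\}$. Thus $S_n(\z)=\trace W$ and
$$
R_n^{(l)}=\trace T_{12}U_lA_1^\delta,\quad\mbox{where}\quad U_k=\sum_{r\ge k}Z_r.
$$

Both $Z_1$ and $U_1$ are of the form $\Gamma Y$ with $\|Y\|\le4\|T\|$. Comparing coefficients in \eqref{ric}, we find that for $k\ge1$,
\begin{align*}
Z_{k+1}&=\Gamma\Big(L(Z_k)+\sum_{r=1}^{k-1}J(Z_r,Z_{k-r})\Big),\\
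U_{k+1}&=\Gamma\Big(L(U_k)+\sum_{r=1}^{k-1}J(Z_r,U_{k-r})+J(U_k,U_1)\Big).
\end{align*}
Recall that $\|U_1\|\le1$. Induction, H\"older's inequality and Lemma \ref{gam} give
$$
\|Z_k\|_{l/k,q}+\|U_k\|_{l/k,q}\le c\varrho_q^k,\qquad1\le k\le l.
$$
In particular, $\sum_{i<q}s_{i+1}(U_l)\le c\sum_{i<q}\rho_i^l$ for every $q\le n$. The numbers $u_i$ do not increase, and so summation by parts yields
$$
|R_n^{(l)}|\le\|T\|\sum_{i<n}u_i^\delta s_{i+1}(U_l)\le c\sum_{i<n}u_i^\delta\rho_i^l.
$$
This is \eqref{RL}.

\medskip

(a)$\Rightarrow$(b). We first examine one block. Let $1\le u<v$ and $\kappa=(-1)^{l+1}\kappa_0$, where $0<\kappa_0\le1/8$. Consider the matrix
\begin{equation}
\label{block}
\begin{pmatrix}u&0\\0&v\end{pmatrix}+\z\begin{pmatrix}0&1\\\kappa&1\end{pmatrix}\begin{pmatrix}u^\delta&0\\0&v^\delta\end{pmatrix}.
\end{equation}
Put $\rho=v^\delta/(v-u)$ and $\sigma=\kappa(u/v)^\delta$. For $\z\ge0$ both eigenvalues are real, and the lower one is $u-(v-u)\sigma g_\sigma(\z\rho)$, where
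$$
g_\sigma(w)=\frac{w^2}{1+w}\cdot\frac2{1+\sqrt{1+4\sigma w^2(1+w)^{-2}}}.
$$
The function $g_0$ differs from its Taylor polynomial of degree $l$ at $0$ by $(-1)^{l+1}w^{l+1}/(1+w)$. The difference $g_\sigma-g_0$ is analytic and $O(|\sigma|)$ in the disc $\{|w|\le1/2\}$, and it is $O(|\sigma|w)$ for $w>0$. Hence its Taylor remainder is $O\big(|\sigma|w^{l+1}/(1+w)\big)$ for all $w>0$.

Fix a sufficiently small $\kappa_0$, which depends only on $l$. Then at $\z=1$ the lower eigenvalue of \eqref{block} minus its Taylor polynomial of degree $l$ is at most
\begin{equation}
\label{rem}
-\frac{\kappa_0}2\cdot\frac{u^\delta\rho^l}{1+\rho}\le-\frac{\kappa_0}4\min\{1,u^\delta\rho^l\}.
\end{equation}

Suppose now that (b) fails. Passing to a subsequence, we may assume that $\Lambda_{n_m}\ge2\gamma$ for some $\gamma\in(0,1)$. For a fixed $r$, the terms of $\Lambda_n$ with $n-i\le r$ tend to $0$ as $n\to\infty$, because $\delta<1$. So we may also assume that $n_m>2n_{m-1}$ and that the terms of $\Lambda_{n_m}$ with $n_m-i>2n_{m-1}$ add up to at least $\gamma$.

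The corresponding pairs $\{n_m-i,n_m+1+i\}$, $m\ge2$, are disjoint. Let $T$ act on each such pair of basis vectors as in \eqref{block}, and let it vanish on the other $\f_j$. All eigenvalues of $A+TA^\delta$ are real. For $n=n_m$ select $n$ eigenvalues as in the proof of Lemma \ref{pairs}. Their sum equals $S_n(\z)$ for small $\z$ and is at least $\mu_1+\dots+\mu_n$ for $\z=1$. A block in which both eigenvalues are selected contributes a polynomial in $\z$ of degree one. Hence \eqref{rem} gives $R_{n_m}^{(l)}\le-\kappa_0\gamma/4$ for all $m\ge2$, and (a) fails. $\bl$

\begin{cor}
\label{SP}
Suppose that $\theta=1-\delta-\delta/l>0$ and $\liminf n\la_n^{-\theta}=0$. Then $\liminf|R_n^{(l)}|=0$ for every bounded $T$. If $l\ge2$, the brackets can be chosen independently of $T$.
\end{cor}

\Pf For $l=1$ use Corollary \ref{sub}. Let $l\ge2$. Since $v^{1-\theta}(v^\theta-u^\theta)\le v-u$ for $0<u<v$, we have
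$$
\Lambda_n\le\sum_{i<n}\big(\la_{n+1}^\theta-\la_{n-i}^\theta\big)^{-l}.
$$
For each $M>0$ the sequence $\{\la_k^\theta-Mk\}$ is unbounded from above. Thus for infinitely many $n$ its term with index $n+1$ exceeds all the preceding terms. For such $n$ we have $\Lambda_n\le M^{-l}\sum_{i\ge1}i^{-l}$. Hence $\liminf\Lambda_n=0$, and Theorem \ref{fixed} applies. $\bl$

\medskip

{\bf Remark.} For $l=1$ the dependence of the brackets on the perturbation cannot be removed. Let $\delta=0$ and $\la_n=n\log(n+2)$. By Corollary \ref{classes}, the trace formula holds for every bounded $K$. However, $\la_{n+1+i}-\la_{n-i}=O\big((i+1)\log(n+2)\big)$ for $i<n$, and so $\inf_n\Lambda_n>0$. By Theorem \ref{fixed}, no single sequence of brackets serves for all bounded $K$.

\end{document}
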